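\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\st}{\operatorname{st}}

\begin{document}

\title{Edge Preserving Maps of the Curve Graphs\\ of All Compact Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $R$ and $R'$ be compact, connected surfaces, orientable or not, such that $\chi(R)\le -3$ and the curve complex of $R'$ has dimension at most that of $R$. We show that every edge preserving map $\C(R)\to\C(R')$ of curve graphs is an isomorphism. Apart from two hyperelliptic cases, it is induced by a homeomorphism. The same rigidity holds on each term of an exhaustion of $\C(R)$ by finite subgraphs. We also determine exactly which surfaces have an edge preserving self-map that no homeomorphism induces.
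\end{abstract}

{\small Key words: curve graphs, edge preserving maps, finite rigid sets, nonorientable surfaces

MSC: 57K20, 20F65}

\section{Introduction}

Let $R$ be a compact, connected surface of genus $g$ with $n$ boundary components, which we call holes. We write $R=S_{g,n}$ if $R$ is orientable and $R=N_{g,n}$ if it is not. A simple closed curve is nontrivial if it bounds neither a disk nor a M\"obius band and is not isotopic to a hole. The curve graph $\C(R)$ has a vertex for each isotopy class of nontrivial curves, and an edge for each pair of distinct classes with disjoint representatives. A map of graphs is edge preserving if it sends adjacent vertices to adjacent vertices. Let $\omega(R)$ be the largest size of a clique in $\C(R)$, which is one more than the dimension of the curve complex. Isotopies need not fix the boundary pointwise. We prove three theorems.

\begin{theorem}\label{A}
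Let $R,R'$ be compact, connected surfaces, orientable or not, with $\chi(R)\le -3$ and $\omega(R')\le\omega(R)$. Every edge preserving map $\lambda:\C(R)\to\C(R')$ is an isomorphism. Unless $(R,R')$ is $(S_{0,5},S_{1,2})$ or $(S_{0,6},S_{2,0})$, it is induced by a homeomorphism $R\to R'$, unique up to isotopy.
\end{theorem}

\begin{theorem}\label{B}
If $\chi(R)\le-3$, then $\C(R)$ is a union of finite subgraphs $X_1\subset X_2\subset\cdots$ with the following property. For every $k$ and every compact, connected $R'$ with $\omega(R')\le\omega(R)$, each edge preserving map $X_k\to\C(R')$ extends to a unique isomorphism $\C(R)\to\C(R')$.
\end{theorem}

\begin{theorem}\label{C}
Suppose that $\C(R)$ has at least two vertices. All edge preserving self-maps of $\C(R)$ are induced by homeomorphisms if and only if $\chi(R)\le-3$ or $R=S_{2,0}$. In every other case except $S_{1,2}$, some edge preserving self-map is not injective.
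\end{theorem}

For orientable surfaces, the automorphisms of $\C(R)$ were determined by Ivanov \cite{Iv}, Korkmaz \cite{K} and Luo \cite{L}, and the locally injective maps by Shackleton \cite{Sh}. Hern\'andez \cite{H2} proved Theorem \ref{A} for orientable $R,R'$ when $g\ge3$. Irmak treated self-maps for $g\ge2$ in \cite{Ir2}, and for $g=0,n\ge5$ and $g=1,n\ge3$ in \cite{Ir1}, which is our starting point. Hern\'andez \cite{H3} later allowed different orientable targets in low genus, with the source $S_{0,7}$ excluded.

For nonorientable surfaces with $g+n\ge5$, that is, with $\chi\le-3$, Atalan-Korkmaz \cite{AK} classified the automorphisms and Irmak \cite{Ir3} the injective simplicial self-maps. The closest result to ours is due to Hern\'andez-Hidber \cite{HH}. They show that on a closed nonorientable surface of genus at least 6, an edge preserving self-map is induced by a homeomorphism provided it is locally injective on a certain finite subgraph. Theorem \ref{A} removes this proviso, covers all $g+n\ge5$, and allows any target with $\omega(R')\le\omega(R)$.

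Finite rigid sets and exhaustions by them were constructed by Aramayona-Leininger \cite{AL1,AL2}, and on nonorientable surfaces by Ilbira-Korkmaz \cite{IK} and Irmak \cite{Ir4}. Those results concern locally injective maps into the curve graph of the same surface. Theorem \ref{B} drops both assumptions, so it strengthens the earlier results on orientable surfaces too.

We use the uniquely determined curves of \cite{AL1,AL2,H1} and the pentagons of \cite{K,L}. Finite sets that determine all curves were known for orientable surfaces \cite{H1,H3} and for $N_{g,0}$ with $g\ge6$ \cite{HH}. We construct them whenever $\chi\le-3$. The orientable case then follows from a covering argument and compactness. On the projective plane with holes we follow orientations around a pencil of lines, and higher genus follows by induction.

The bound on $\omega(R')$ cannot be raised, by a well known construction. Puncture a hyperbolic surface $R$ at an interior point lying on no closed geodesic. Geodesic representatives give an edge preserving map into the curve graph of a surface $R'$ with $\omega(R')=\omega(R)+1$.

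\section{Edge Preserving Maps of $\C(R)$ when $R$ is Orientable}

We begin with conventions for Sections 2--4, which apply to nonorientable surfaces as well. Every component of every surface has negative Euler characteristic. The source $R$ is connected, but the target $R'$ may be disconnected, in which case $\C(R')$ is the join of the graphs of its components. A set of vertices is identified with the subgraph it spans.

Let $\lk(A)$ be the set of vertices adjacent to all members of $A$. For a clique $\sigma$, put $\st(\sigma)=\sigma\cup\lk(\sigma)$ and let $R_\sigma$ be the surface cut along $\sigma$, so that $\lk(\sigma)=\C(R_\sigma)$. A one-sided curve $c$ gives one hole of $R_c$, called the hole $c$.

We have $\omega(S_{g,n})=3g-3+n$. A pants decomposition of $N_{g,n}$ with $k\le g$ one-sided curves has $(3g+2n-6+k)/2$ curves. Hence $\omega(N_{g,n})=2g-3+n$, and \emph{a clique of this size contains exactly $g$ one-sided curves}.

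An edge preserving map $\lambda$ from a subset of $\C(R)$ to $\C(R')$ is \emph{admissible} if $\omega(R')\le\omega(R)$. It is injective on cliques. So if $\sigma$ is in its domain and $\omega(R_\sigma)=\omega(R)-|\sigma|$, its restriction to $\lk(\sigma)$ is an admissible map into $\C(R'_{\lambda(\sigma)})$.

The hyperelliptic covers give isomorphisms $\C(S_{0,5})\cong\C(S_{1,2})$ and $\C(S_{0,6})\cong\C(S_{2,0})$. An isomorphism $\C(R)\to\C(R')$ is \emph{standard} if all components of $R'$ but one are pairs of pants, and it is a composition of these isomorphisms and isomorphisms induced by homeomorphisms. We use three known facts.

\begin{itemize}
\item[(F1)] Every isomorphism between curve graphs of connected orientable surfaces with $\omega\ge2$ is standard. Their automorphisms are induced by homeomorphisms, except on $S_{1,2}$, where the induced ones form a subgroup of index 5. See \cite{Iv,K} and \cite[\S1 and Lemma 2.1]{L}.
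\item[(F2)] If $\chi(R)\le-3$, a homeomorphism fixing all vertices is isotopic to the identity. For orientable $R$ see \cite[\S1]{L}. For $N_{g,n}$, cut along $g$ one-sided curves, apply the case $S_{0,g+n}$, and recall that the M\"obius band has trivial mapping class group relative to its boundary.
\item[(F3)] A finite set of curves \emph{fills} a connected surface if its complement consists of disks and collars of holes. It then meets every nontrivial curve and essential arc. A nonplanar surface is filled by nonseparating curves. If $\chi\le-3$, the surface is filled by finitely many images of any given vertex under homeomorphisms preserving each hole.
\end{itemize}

A finite set $A$ \emph{determines} $x$ if $\lk(A)=\{x\}$. When $\chi(R)\le-3$, this holds if $A\subset\lk(x)$ fills each component of $R_x$ that is not a pair of pants. A set $Z$ is \emph{closed} if it contains every vertex determined by a finite subset of $Z$. A set \emph{generates} if the only closed set containing it is $\C(R)$. If $Z$ is closed and $\sigma\subset Z$ is a clique, then $Z\cap\lk(\sigma)$ is closed in $\C(R_\sigma)$. Two isomorphisms that agree on a generating set are equal.

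A finite set is \emph{strongly rigid} if every admissible map on it extends to a standard isomorphism. We call $R$ \emph{finitely rigid} if $\C(R)$ has a finite generating set and every finite set lies in a strongly rigid one. In that case every admissible map on all of $\C(R)$ is a standard isomorphism.

\begin{lemma}\label{crit}
Let $Y\subset B$ be finite sets. If $Y$ generates and every admissible map on $B$ agrees on $Y$ with a standard isomorphism, then $R$ is finitely rigid.
\end{lemma}

\begin{proof}
Given a finite set $A$, we can reach a finite set $X\supset A\cup B$ from $Y$ by adding, one at a time, vertices determined by earlier ones. An admissible map $\lambda$ on $X$ agrees on $Y$ with a standard isomorphism $\phi$. The edge preserving map $\phi^{-1}\lambda$ then fixes each added vertex in turn.
\end{proof}

\begin{lemma}\label{pent}
{\rm(i)} In $\C(S_{0,5})$, if $i(a,y)=2$, then $\st(a)\cup\{y\}$ contains a finite generating set. So does $\st(a)\cup\st(b)$ for every edge $ab$.

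{\rm(ii)} The surfaces $S_{0,5}$ and $S_{1,2}$ are finitely rigid.
\end{lemma}

\begin{proof}
Regard the holes as five points on the equator of a sphere, indexed modulo 5. Vertices correspond to arcs joining distinct points, and edges to disjoint pairs of arcs. By \cite[Lemmas 4.2, 4.3]{L}, two vertices have at most one common neighbor, and nonadjacent vertices of a 5-cycle intersect twice. Thus every labelled 5-cycle is the image under a homeomorphism of the pentagon $\Pi$ of equatorial arcs.

Let $u_j,v_j$ be the arcs from $j-1$ to $j+1$ in the two hemispheres. Call them the diagonals of $\Pi$, and let $\Pi^+$ be $\Pi$ together with its diagonals. The diagonals form a 10-cycle $u_1,v_2,u_3,\dots$, and $u_j,v_j$ are adjacent to the arc $[j+2,j+3]$ of $\Pi$. Hence a closed set $Z$ containing $\Pi$ and one diagonal contains $\Pi^+$.

If $f$ is a half twist, in either direction, about an arc of $\Pi$, then $f(\Pi)$ consists of three arcs of $\Pi$ and two diagonals. Applying this to $f$ and $f^{-1}$, we see that $Z$ contains $f(\Pi)$ and one of its diagonals, and so contains $f(\Pi^+)$. These half twists generate a group that is transitive on vertices. By induction on word length, as in \cite{AL2,Ir1}, $Z$ contains every vertex. Each set in (i) contains four vertices of a pentagon, which determine the fifth, and one of its diagonals. This proves (i).

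Let $\lambda:\Pi^+\to\C(R')$ be admissible. Then $\C(R')$ is not bipartite. A join of two graphs without edges is bipartite. So is $\C(N_{1,3})$, where each edge has exactly one one-sided end. So is $\C(N_{2,1})$, where the ends of each edge represent the two one-sided mod 2 classes of the Klein bottle. Thus, apart from pairs of pants, $R'$ is $S_{0,5}$ or $S_{1,2}$, and we may assume $R'=S_{0,5}$.

The target has no triangles, so $\lambda$ is injective on 5-cycles, and we may assume that it fixes $\Pi$ pointwise. The vertex $u_1$ lies on a pentagon $f(\Pi)\subset\Pi^+$ with $[0,1]$, and on another with $[1,2]$. So $\lambda(u_1)$ meets each of these two curves twice, and it lies in the four-holed sphere that they fill. Hence it is $u_1$ or $v_1$. After a reflection, $\lambda$ fixes $\Pi\cup\{u_1\}$, and Lemma \ref{crit} applies. The case $S_{1,2}$ follows by the hyperelliptic isomorphism.
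\end{proof}

For the rest of this section $R$ is orientable and $\omega(R)\ge2$. For a pants decomposition $P$, put $E(P)=\bigcup_{a\in P}\lk(P-a)$. Call distinct $a,b\in P$ \emph{contiguous} if they lie on a common pair of pants. In that case $\lk(P-\{a,b\})\cong\C(S_{0,5})$. Every curve of $P$ is contiguous to another.

\begin{lemma}\label{pants}
Let $Z$ be a set of vertices containing $E(P_0)$ for some $P_0$. Suppose that $\lk(P-\{a,b\})\subset Z$ whenever $E(P)\subset Z$ and $a,b\in P$ are contiguous. Then $Z=\C(R)$.
\end{lemma}

\begin{proof}
Suppose $E(P)\subset Z$, and let $Q$ be obtained from $P$ by replacing $a$ with $a'$. Then $\lk(Q-a')=\lk(P-a)$. For $b\in P-a$, the set $\lk(Q-b)$ lies in $\lk(P-\{a,b\})$, and it equals $\lk(P-b)$ if $a,b$ are not contiguous. So $E(Q)\subset Z$. Any two pants decompositions are connected by such replacements \cite{HT}.
\end{proof}

\begin{lemma}\label{orgen}
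The graph $\C(R)$ has a finite generating set. If $\sigma,\tau$ are disjoint subsets of a clique, then $\st(\sigma)\cup\st(\tau)$ generates.
\end{lemma}

\begin{proof}
By Lemmas \ref{pent}(i) and \ref{pants}, every $E(P)$ generates. Hence so does the union of $P$ with finite generating sets of the graphs $\lk(P-\{a,b\})$, for $a,b$ contiguous. If $P\supset\sigma\cup\tau$, then $E(P)\subset\st(\sigma)\cup\st(\tau)$.
\end{proof}

\begin{lemma}\label{cover}
If $R'$ is orientable, every admissible map $\lambda:\C(R)\to\C(R')$ is a standard isomorphism.
\end{lemma}

\begin{proof}
Necessarily $\omega(R')=\omega(R)$. We show by induction on $r=\omega(R)-|\sigma|\ge1$ that $\lambda:\lk(\sigma)\to\lk(\lambda(\sigma))$ is an isomorphism for each clique $\sigma$. Lemma \ref{pent}(ii) gives this for $\sigma=P-\{a,b\}$ with $a,b$ contiguous. Passing to the link of $b$ gives the case $r=1$.

Let $r\ge2$. By induction the map is an isomorphism on vertex links, so it is a covering map between the associated flag complexes, which are connected. If $r=2$, the only remaining case is that $\lk(\sigma)$ is complete bipartite. Any two vertices then lie in a common star, so the covering is injective. If $r\ge3$, the target is simply connected. Indeed, either it is the join of a nonempty complex and a connected one, or it is the curve complex of a connected orientable surface with $\omega\ge3$, which is homotopy equivalent to a wedge of spheres of dimension at least 2 \cite[Theorem 3.5]{Ha}. So the covering is an isomorphism.

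Now take $\sigma=\emptyset$. Since $\C(R)$ is not a join, only one component of $R'$ has vertices, and (F1) applies.
\end{proof}

\begin{theorem}\label{or}
Every connected orientable $R$ with $\omega(R)\ge2$ is finitely rigid.
\end{theorem}

\begin{proof}
Let $Y$ be a finite generating set, and let $Y\subset B_1\subset B_2\subset\cdots$ be finite sets exhausting $\C(R)$. If the theorem fails, Lemma \ref{crit} gives admissible maps $\lambda_k:B_k\to\C(R'_k)$, none of which agrees on $Y$ with a standard isomorphism. After discarding components that are pairs of pants and passing to a subsequence, all $R'_k$ equal one surface $R'$.

Let $\tau=P-\{a,b\}$ with $a,b$ contiguous. By Lemma \ref{pent}(ii), for large $k$ there are standard isomorphisms $\phi^\tau_k:\lk(\tau)\to\lk(\lambda_k(\tau))$ such that, for each $x\in\lk(\tau)$, we eventually have $\lambda_k(x)=\phi_k^\tau(x)$. In particular $\lambda_k(a)$ is two-sided. So $\lambda_k(P)$ is eventually a clique of largest size with no one-sided curve, and $R'$ is orientable.

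Fix $P_0$. After composing with homeomorphisms of $R'$ and passing to a subsequence, $a'=\lambda_k(a)$ is independent of $k$ for each $a\in P_0$. Let $Z$ be the set of vertices $x$ for which $\lambda_k(x)$ takes only finitely many values.

For $a\in P_0$, choose a contiguous $b$ and put $\tau=P_0-\{a,b\}$. By (F1), the Dehn twists $t_{a'},t_{b'}$ generate a finite index subgroup of the stabilizer of $(a',b')$ in the automorphism group of $\lk(\lambda_k(\tau))$. Moreover $t_{b'}$ fixes every neighbor of $b'$. So after composing each $\lambda_k$ with a power of $t_{a'}$, the maps $\phi^\tau_k$ have only finitely many restrictions to $\lk(P_0-a)$. This does not change $\lambda_k$ on $\lk(P_0-c)$ for $c\ne a$. We may therefore assume $E(P_0)\subset Z$.

Suppose $E(P)\subset Z$ and $\tau=P-\{a,b\}$ with $a,b$ contiguous. By Lemma \ref{pent}(i), for large $k$ the map $\phi_k^\tau$ is determined by the values of $\lambda_k$ on a fixed finite subset of $E(P)$. So there are finitely many maps $\phi_k^\tau$, and $\lk(\tau)\subset Z$. Lemma \ref{pants} gives $Z=\C(R)$.

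A diagonal subsequence of $(\lambda_k)$ is now eventually constant at every vertex. Its limit is edge preserving, hence standard by Lemma \ref{cover}. It agrees with some $\lambda_k$ on $Y$, a contradiction.
\end{proof}

\section{Edge Preserving Maps of $\C(R)$ when $R=N_{1,n}$, $n\ge4$}

We first describe an operation on any nonorientable $R$ with $\chi(R)\le-3$. Let $c$ be one-sided, and let $\alpha$ be an arc in $R_c$ from the hole $c$ to another hole $p$. A neighborhood of $c\cup\alpha\cup p$ is a copy of $N_{1,2}$, bounded by $p$ and a vertex $\delta_\alpha$. The surface $N_{1,2}$ contains exactly two one-sided curves, and they meet once \cite{Sc}. Call the second one $c_\alpha$, the \emph{push} of $c$ across $p$. Then $c$ is a push of $c_\alpha$, and
\begin{equation}\label{push}
\lk(c,\delta_\alpha)=\lk(c_\alpha,\delta_\alpha).
\end{equation}
If two one-sided curves become isotopic when some holes are capped with disks, then they are connected by pushes across those holes. Indeed, a generic isotopy crosses the centers of the disks one at a time. Recall that the projective plane and the M\"obius band each have only one isotopy class of one-sided curves.

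In the rest of this section $R=N_{1,n}$ with $n\ge4$. Any two distinct one-sided vertices intersect, and $R_c=S_{0,n+1}$ for each one-sided $c$. A \emph{fan} at $c$ is the set of its pushes along $n$ disjoint arcs, one to each hole.

If $d,e$ are distinct members of a fan at $c$, we call $(c;d,e)$ a \emph{triple}. A neighborhood of $c$, the two arcs and their holes is a surface $\Sigma\cong N_{1,3}$. In $\Sigma$ the curves $c,d,e$ look like three lines in general position in the projective plane, with a hole in three of the four complementary triangles. For distinct $u,v\in\{c,d,e\}$, let $x_{uv}$ be the vertex of $\C(\Sigma)$ disjoint from $u$ and $v$. If $\{u,v,w\}=\{c,d,e\}$, then $x_{uw}$ and $x_{vw}$ meet twice and fill the four-holed sphere $\Sigma_w$.

\begin{lemma}\label{chain}
Consider unordered pairs consisting of a one-sided curve and one of its pushes. Any two such pairs are connected by moves $\{c,d\}\to\{c,e\}$ in which $(c;d,e)$ is a triple.
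\end{lemma}

\begin{proof}
The braid group of $R_c$ is transitive on fans at $c$, and fans that differ by a standard half twist share a member. This connects all pairs containing $c$. Any two one-sided curves are connected by pushes.
\end{proof}

\begin{lemma}\label{gen1}
If $d$ is a push of $c$, then $\st(c)\cup\st(d)$ contains a finite generating set.
\end{lemma}

\begin{proof}
By Lemma \ref{orgen}, each of the two stars lies in the smallest closed set containing some finite subset of that star. So it suffices to show that a closed set $Z\supset\st(c)\cup\st(d)$ is everything.

Let $(c;d,e)$ be a triple, and put $a=x_{ce}$ and $y=x_{de}$. Then $Z$ contains $a$ and $y$, and it contains $\lk(e,a)$ by (\ref{push}). Finitely many of these curves fill $R_e$, so $e\in Z$. Choose a clique $\tau\subset\lk(e,a)$, empty if $n=4$, that cuts $R_e$ into pairs of pants and a five-holed sphere containing $\Sigma_e$. Lemma \ref{pent}(i) gives $\lk(\{e\}\cup\tau)\subset Z$. Lemma \ref{orgen}, applied to $\{a\}$ and $\tau$ in $R_e$, then gives $\st(e)\subset Z$.

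By Lemma \ref{chain}, $Z$ contains the star of every one-sided curve. These stars cover $\C(R)$.
\end{proof}

\begin{theorem}\label{one}
The surface $N_{1,n}$ is finitely rigid for $n\ge4$.
\end{theorem}

\begin{proof}
Fix a one-sided curve $c$, a push $d$ of $c$, and a finite generating set $Y\subset\st(c)\cup\st(d)$. The five steps below involve finitely many curves, all chosen without reference to $\lambda$. Let $B$ contain $Y$ and all these curves. For each one-sided curve $u$ among them, let $B$ also contain a strongly rigid subset of $\lk(u)$ that includes those of the curves which lie in $\lk(u)$. Such a subset exists by Theorem \ref{or}.

Let $\lambda:B\to\C(R')$ be admissible. For each such $u$ we obtain a standard isomorphism $\phi_u:\lk(u)\to\lk(\lambda(u))$ that agrees with $\lambda$ on all the curves involved. Let $F_u$ be the component of $R'_{\lambda(u)}$ that is not a pair of pants. It is orientable.

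\medskip
\emph{Step 1: a pencil of lines.} Regard $R$ as the projective plane with $n$ marked points, and choose a generic point $o$. Rotate a line about $o$ until it returns to itself. It passes each marked point once, say in the order $p_1,\dots,p_n$. This gives one-sided curves $c_0,c_1,\dots,c_n=c_0$. The complement of $c_{j-1}\cup c_j$ consists of a disk containing $p_j$ and a disk $D_j$ containing the other $n-1\ge3$ points. Choose intersecting vertices $x_j,y_j$ in $D_j$. Since $\lambda(x_j)$ lies in both $F_{c_{j-1}}$ and $F_{c_j}$, all the $F_{c_j}$ lie in one component $R'_0$ of $R'$. We claim that
\begin{equation}\label{pencil}
R'_0\text{ is nonorientable, and the }\lambda(c_j)\text{ are not all equal.}
\end{equation}

If either assertion fails, we can orient the $F_{c_j}$ so that consecutive orientations agree near $\lambda(x_j)$. The map $\phi_{c_j}$ comes from a homeomorphism of $R_{c_j}$ onto $F_{c_j}$ or onto its hyperelliptic quotient. So $R_{c_j}$ inherits an orientation for which left twists satisfy
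\[
\phi_{c_j}\,t_x^2=t_{\phi_{c_j}(x)}^{\,q}\,\phi_{c_j},
\]
where $q>0$ depends on $j$ and $x$.

Suppose that the orientations of $R_{c_{j-1}}$ and $R_{c_j}$ are opposite on $D_j$. Computing $\lambda(t_{x_j}^2y_j)$ with each of the two isomorphisms gives
\[
t_{\lambda(x_j)}^{\,q}\lambda(y_j)=t_{\lambda(x_j)}^{-q'}\lambda(y_j),\qquad q,q'>0.
\]
(Both curves $t_{x_j}^{\pm2}y_j$ are included in $B$.) This is impossible, since $\lambda(x_j)$ and $\lambda(y_j)$ intersect. So the orientations agree on $D_j$. They must then disagree on the other disk, since the projective plane minus $o$ is nonorientable. Thus the local orientation at $p_1$ changes exactly once along $c_0,\dots,c_n$. This contradicts $c_n=c_0$ and proves (\ref{pencil}).

\medskip
\emph{Step 2: the target.} For each one-sided $u$, the vertex $\lambda(u)$ lies in a clique of size $\omega(R)$, which has largest size in $\C(R')$. The other members of this clique lie in $F_u$ and are two-sided. Therefore $R'_0$ has genus one, and $\lambda(u)$ is a one-sided curve in $R'_0$. It follows that $F_{c_0}=(R'_0)_{\lambda(c_0)}$ is planar, so it is $S_{0,n+1}$. Thus $R'_0\cong R$, and the other components of $R'$ are pairs of pants. We may assume $R'=R$. Each $\phi_u$ is then induced by a homeomorphism $h_u:R_u\to R_{\lambda(u)}$.

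Let $s(u)$ be the hole that $h_u$ sends to the hole $\lambda(u)$. We will use the following observation.
\begin{itemize}
\item[$(*)$] Suppose that $A\subset\lk(u)$ fills a subsurface of $R_u$ having $s(u)$ as a hole. If $v$ is one-sided and $\lambda(v)$ is disjoint from all curves of $\lambda(A)$, then $\lambda(v)=\lambda(u)$.
\end{itemize}
Otherwise $\lambda(v)$ would cross $\lambda(u)$. This would give an essential arc in $R_{\lambda(u)}$ that starts at the hole $\lambda(u)$ and misses $h_u(A)$, which is impossible.

\medskip
\emph{Step 3: $s(u)$ is the hole $u$, for each one-sided $u$ used in Steps 4 and 5.} Suppose that $s(u)$ is a hole $p$ of $R$. Let $v=u_\alpha$ be a push across a hole other than $p$. The curve $\delta_\alpha$ bounds a disk $D$ with $n-1\ge3$ holes, one of which is $p$. Applying $(*)$ to curves filling $D$ gives $\lambda(v)=\lambda(u)$.

Take two curves in $D$ enclosing the pairs of holes $\{p,p'\}$ and $\{p,p''\}$, with $p'\neq p''$. The maps $h_u$ and $h_v$ agree on these curves, and the pairs of pants cut off by their images have exactly one hole in common. So $h_v(p)=h_u(p)$, that is, $s(v)=p$.

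We can therefore repeat the argument from $v$. Capping all holes but $p$ gives a M\"obius band, so each $c_j$ is reached from $u$ by pushes across holes other than $p$. (We fix such sequences in advance for every $u,p,j$.) Hence all $\lambda(c_j)$ are equal, contrary to (\ref{pencil}).

\medskip
\emph{Step 4: $\lambda(c)\neq\lambda(d)$.} Let $u,v,w$ be the members of a triple, in any order, and suppose $\lambda(u)=\lambda(v)$. This curve is disjoint from $\lambda(x_{uw})$ and $\lambda(x_{vw})$, so it equals $\lambda(w)$ by Step 3 and $(*)$. Thus $\lambda$ is either injective or constant on a triple. By Lemma \ref{chain}, fix sequences of moves from $\{c,d\}$ to each $\{c_{j-1},c_j\}$. If $\lambda(c)=\lambda(d)$, then $\lambda$ is constant along these sequences, contrary to (\ref{pencil}).

\medskip
\emph{Step 5: gluing.} By Step 3, $h_c$ and $h_d$ extend to homeomorphisms of $R$ with $h_c(c)=\lambda(c)$ and $h_d(d)=\lambda(d)$. Fix a fan $d=d_1,\dots,d_n$ at $c$. By Step 4, $\lambda$ is injective on each triple $(c;d,d_j)$ with $j\ge2$.

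Let $u\in\{c,d\}$ and let $v\ne u$ be one of $c,d_1,\dots,d_n$. A neighborhood $M$ of $u\cup v$ is a copy of $N_{1,2}$. The maps $h_u$ and $\lambda$ agree on its nontrivial boundary curves. So the one-sided curve $\lambda(v)$ lies in $h_u(M)$. As it differs from $\lambda(u)=h_u(u)$, it equals $h_u(v)$.

Hence $h_d^{-1}h_c$ fixes $c$ and every $d_j$, and so it fixes the $n$ arcs of the fan. It preserves their cyclic order, and hence the orientation of $R_c$. The arcs cut $R_c$ into a disk, so $h_d^{-1}h_c$ is isotopic to the identity. Thus $\lambda$ agrees with $h_c$ on $Y$, and Lemma \ref{crit} applies.
\end{proof}

\section{Edge Preserving Maps of $\C(R)$ when $R=N_{g,n}$, $g\ge2$, $g+n\ge5$}

Throughout this section $R=N_{g,n}$ with $g\ge2$ and $g+n\ge5$. Cutting along a nonseparating curve preserves connectedness and Euler characteristic, which allows induction on $g$. Homology classes are taken mod 2, in the surface with its holes capped.

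A one-sided curve $c$ is \emph{characteristic} if $R_c$ is orientable, or equivalently if $[c]$ is dual to the first Stiefel-Whitney class. Otherwise $c$ is \emph{ordinary}. Two disjoint one-sided curves are both ordinary.

If $x$ is two-sided and $R_x$ is connected and nonorientable, then $x$ is disjoint from an ordinary curve. Indeed, a one-sided curve of $R_x$ and its push across one copy of $x$ have different homology classes in $R$.

Let $\G(R)$ be the graph of ordinary curves, in which $c,d$ are joined if they are disjoint and $R_{c,d}$ is not an orientable surface of genus at least 2.

\begin{lemma}\label{conn}
The graph $\G(R)$ is connected.
\end{lemma}

\begin{proof}
For $g\ge2$ the ordinary curves span a connected subgraph of $\C(R)$ \cite[Lemma 9.2]{SS}; they are called essential there. Suppose $c,d$ are disjoint and $R_{c,d}$ is orientable of genus at least 2. Adding a handle to a neighborhood of each curve gives disjoint copies $U\supset c$ and $V\supset d$ of $N_{3,1}$. Choose $c'$ ordinary in $U$ and $d'$ ordinary in $V$. Then $c,d',c',d$ is a path in $\G(R)$.
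\end{proof}

\begin{lemma}\label{all}
A closed set $Z$ equals $\C(R)$ in each of the following cases:

{\rm(i)} $Z$ contains the star of every ordinary curve;

{\rm(ii)} $n\ge2$, and $Z$ contains every curve bounding a disk with two holes.
\end{lemma}

\begin{proof}
In both cases $Z$ contains all curves bounding a disk with two holes. It suffices to show that it contains all nonseparating curves. Each side of a separating curve is then a pair of pants or is filled by curves of $Z$.

Let $y$ be nonseparating. If $n\ge2$, then by (F3) $R_y$ is filled by curves enclosing two holes of $R$, so $y\in Z$. Otherwise we are in case (i) and $g\ge4$. If $R_y$ is nonorientable, then $y$ lies in the star of an ordinary curve. If $R_y$ is orientable, it has positive genus and is filled by its nonseparating curves $x$. For these, $R_x$ is connected and nonorientable, so they lie in $Z$ and determine $y$.
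\end{proof}

\begin{lemma}\label{three}
Let $g=3$. If $c$ is one-sided and $x$ is a two-sided nonseparating curve disjoint from $c$, then $\st(c)\cup\st(x)$ generates.
\end{lemma}

\begin{proof}
Here $n\ge2$ and $R_x=N_{1,n+2}$. Let $Z$ be a closed set containing both stars.

Suppose first that $c$ is ordinary. Choose a one-sided curve $c'$ in $R_x$ meeting $c$ once, such that each of the two complementary regions of $c\cup c'$ contains one copy of $x$ and at least one hole of $R$. Since $R_{c,x}$ is orientable and $c$ is ordinary, the class $[c']=[c]+[x]$ is characteristic. The boundary curves $y_1,y_2$ of a neighborhood of $c\cup c'$ are vertices different from $x$, and $\lk(c',y_1,y_2)\subset\lk(c)$. Lemma \ref{orgen}, applied to $\{x\}$ and $\{y_1,y_2\}$ in $R_{c'}$, gives $\st(c')\subset Z$. So we may assume that $c$ is characteristic.

Let $x'$ be a nonseparating curve of $R_c=S_{1,n+1}$, and let $\alpha$ be an arc from the hole $c$ to another hole, disjoint from $x'$. Then
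\[
\st(x')\subset Z\iff\st(c_\alpha)\subset Z.
\]
The forward implication follows from (\ref{push}) and Lemma \ref{orgen}, applied to $\{x'\}$ and $\{\delta_\alpha\}$ in the orientable surface $R_{c_\alpha}$. The converse is Lemma \ref{gen1} in $R_{x'}$.

Any two nonseparating curves of $R_c$ are joined by a sequence in which consecutive curves meet once \cite[Lemma 4.5]{FM}. Two curves meeting once miss a common arc $\alpha$, and every $\alpha$ misses some $x'$. So $Z$ contains all the stars $\st(x')$ and $\st(c_\alpha)$, and we can repeat the argument from any $c_\alpha$.

The surface $N_{3,0}$ has only one characteristic curve \cite{Sc}. So all characteristic curves of $R$ are connected by pushes, and $Z$ contains all their stars. These stars contain every curve bounding a disk with two holes, so Lemma \ref{all}(ii) applies.
\end{proof}

\begin{lemma}\label{gen}
For every edge $cd$ of $\G(R)$, the set $\st(c)\cup\st(d)$ generates.
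\end{lemma}

\begin{proof}
We use induction on $g$. Let $Z$ be closed, and call a vertex \emph{full} if its star lies in $Z$. By Lemmas \ref{conn} and \ref{all}(i), it suffices to prove that if both ends of an edge $cd$ of $\G(R)$ are full, then so is every neighbor of $c$ in $\G(R)$.

Let $g=2$, so that $n\ge3$. The neighbors of $c$ are the one-sided curves of $R_c$, and they are connected by pushes across holes of $R$. So it is enough to treat $e=d_\alpha$, where $\alpha\subset R_{c,d}$ ends at a hole of $R$. Choose a disjoint arc $\beta\subset R_{c,d}$ from the hole $c$ to a different hole of $R$, and put $c'=c_\beta$. The curves $e,c',\delta_\alpha,\delta_\beta$ form a clique of size four in $Z$. By (\ref{push}),
\[
\lk(e,c',\delta_\alpha)\subset\lk(d),\qquad \lk(e,c',\delta_\beta)\subset\lk(c).
\]
Lemma \ref{orgen} in the planar surface $R_{e,c'}$ gives $\lk(e,c')\subset Z$. Lemma \ref{gen1}, applied to $c,c'$ in $R_e$, shows that $e$ is full.

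Let $g\ge3$. If $uv$ is an edge of $\G(R_c)$, then $cu$ is an edge of $\G(R_v)$. So if $u$ is full, then $v$ is full by induction. By Lemma \ref{conn}, all ordinary curves of $R_c$ are full as soon as one of them is. When $g\neq4$, these curves are exactly the neighbors of $c$ in $\G(R)$, and we are done.

When $g=4$, the neighbors of $c$ are all the one-sided curves of $R_c$. Let $u$ be one of them, and let $x$ be a two-sided nonseparating curve of $R_c$ disjoint from $u$. If $u$ is full, then $x$ is full by the genus 2 case in $R_x$. If $x$ is full, then $u$ is full by Lemma \ref{three} in $R_u$. Every characteristic curve of $R_c$ is disjoint from some such $x$, which in turn is disjoint from an ordinary curve of $R_c$. So again all neighbors of $c$ are full as soon as one is.
\end{proof}

\begin{theorem}\label{nonor}
The surface $N_{g,n}$ is finitely rigid whenever $g+n\ge5$.
\end{theorem}

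\begin{proof}
We use induction on $g$, starting from Theorem \ref{one}. Let $g\ge2$, and let $c,d$ belong to a set of $g$ disjoint one-sided curves. Then $R_c\cong R_d\cong N_{g-1,n+1}$ is finitely rigid, and $\omega(R_c)=\omega(R)-1$. Let $Y$ consist of $c,d$ and finite generating sets of $\lk(c)$, $\lk(d)$ and $\lk(c,d)$. It generates by Lemma \ref{gen}. Let $B$ consist of $c,d$ and strongly rigid subsets of $\lk(c)$ and $\lk(d)$ containing $Y\cap\lk(c)$ and $Y\cap\lk(d)$ respectively.

Let $\lambda:B\to\C(R')$ be admissible. On $Y\cap\lk(c)$ it is induced by a homeomorphism $h_c$ of $R_c$ onto a component of $R'_{\lambda(c)}$, the other components being pairs of pants. Define $h_d$ in the same way. The curves $\lambda(c)=h_d(c)$ and $\lambda(d)=h_c(d)$ are one-sided.

Both $h_c$ and $h_d$ give homeomorphisms of $R_{c,d}$ onto the only component of $R'_{\lambda(c),\lambda(d)}$ that has vertices. These agree on a generating set, so they are isotopic by (F2). As $h_d$ sends the hole $c$ to the hole $\lambda(c)$, so does $h_c$. Hence $h_c$ extends to a homeomorphism of $R$ onto a component of $R'$, and the same holds for $h_d$. After an isotopy the two extensions differ only in two M\"obius bands, so they are isotopic. They induce $\lambda$ on $Y$, and Lemma \ref{crit} applies.
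\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
By Theorems \ref{or} and \ref{nonor}, $R$ is finitely rigid. Exhaust $\C(R)$ by strongly rigid sets $X_k$, each containing a generating set and a 5-cycle. If $\chi(R')\ge0$, then $\C(R')$ has at most one edge and receives no edge preserving map from $X_k$. If $\chi(R')<0$, every admissible map on $X_k$ or on $\C(R)$ is the restriction of a unique isomorphism, which is standard. The assertions about homeomorphisms follow from (F1) and (F2).
\end{proof}

\section{Edge Preserving Maps of $\C(R)$ when $\chi(R)\ge-2$}

The main case here is $N_{g,n}$ with $g+n=4$. We fold the curve graph along a reflection of Teichm\"uller space.

\begin{lemma}\label{fold}
If $g+n=4$, then $\C(N_{g,n})$ has an edge preserving self-map that is not injective.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a sphere with four round holes centered on the equator. Identify antipodal points of each hole to obtain $N=N_{4,0}$, with one-sided curves $c_1,\dots,c_4$. Reflection in the equator induces an involution $r$ of $N$. Its fixed set consists of one closed curve and four points. The quotient is a disk with four branch points, and its boundary is the image of the fixed curve.

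No vertex $x$ is adjacent to $r(x)$. Otherwise, in an $r$-invariant hyperbolic metric, the geodesics $x$ and $r(x)$ would be disjoint. They would form the preimage of a simple closed curve in the interior of the disk, enclosing 0, 2 or 4 branch points. In the first case $x$ is trivial. In the other two cases $x$ and $r(x)$ cobound an annulus, lying over the inside or the outside of that curve respectively. Each case is a contradiction.

Complete $c_1,\dots,c_4$ to a pants decomposition by an $r$-invariant curve of $\Sigma$. The Fenchel-Nielsen coordinates on the Teichm\"uller space of $N$ are five lengths and one twist $\theta$ (see \cite{PP}). The involution preserves the lengths and reverses the direction of twisting. So, for a suitable origin, it acts by $\theta\mapsto-\theta$.

By the collar lemma, choose $\varepsilon>0$ such that distinct simple geodesics shorter than $\varepsilon$ are disjoint. Let $U_x$ be the set of hyperbolic structures in which $x$ is shorter than $\varepsilon$. Fenchel-Nielsen coordinates for pants decompositions containing $x$ show that $U_x$ is connected, and that $U_x\cap U_y\ne\emptyset$ when $x,y$ are adjacent. If $U_x$ meets $\{\theta=0\}$, then $x$ and $r(x)$ are short in the same structure, so $r(x)=x$. Hence, if $r(x)\neq x$, then $\theta$ has a constant sign on $U_x$. Call it the sign of $x$. The vertices $x$ and $r(x)$ have opposite signs, and adjacent vertices never do.

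Put $\lambda(x)=r(x)$ if $x$ is negative, and $\lambda(x)=x$ otherwise. On each edge $\lambda$ agrees with $r$ or with the identity, so it is edge preserving. It fixes each $c_j$, so it preserves $\lk(c_1,\dots,c_n)=\C(N_{4-n,n})$ for $0\le n\le3$. It identifies $x$ with $r(x)$, and $r$ acts nontrivially on $\C(\Sigma)$. So none of these restrictions is injective.
\end{proof}

\begin{lemma}\label{color}
There is an edge preserving map of $\C(N_{3,0})$ onto one of its triangles.
\end{lemma}

\begin{proof}
Let $e_1,e_2,e_3$ be the mod 2 classes of three disjoint one-sided curves, and put $w=e_1+e_2+e_3$. Every vertex is nonseparating, so its class is nonzero. Adjacent vertices have orthogonal classes. These classes are distinct, since two disjoint homologous curves would cobound an annulus. Give the class $e_j$ the color $j$, the class $w$ the color 1, and the class $w+e_j$ a color in $\{2,3\}-\{j\}$. Distinct orthogonal classes then have different colors. Send the vertices of color $j$ to the $j$th of the three curves.
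\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The case $\chi(R)\le-3$ is Theorem \ref{A}. For $S_{2,0}$ and $S_{1,2}$, every edge preserving self-map is an automorphism by Theorem \ref{or}. By (F1), all of them are induced by homeomorphisms for $S_{2,0}$, but not for $S_{1,2}$.

The graphs of $S_{0,4}$, $S_{1,0}$, $S_{1,1}$ and $N_{1,2}$ have no edges, so constant maps are edge preserving. The graphs of $N_{2,0}$ and $N_{2,1}$ are bipartite with more than two vertices, so they map noninjectively onto one of their edges. Lemmas \ref{fold} and \ref{color} cover the remaining surfaces whose curve graphs have at least two vertices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL1} J. Aramayona, C. J. Leininger, Finite rigid sets in curve complexes, J. Topol. Anal. 5 (2013); arXiv:1206.3114.

\bibitem{AL2} J. Aramayona, C. J. Leininger, Exhausting curve complexes by finite rigid sets, Pacific J. Math. 282 (2016); arXiv:1410.5619.

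\bibitem{AK} F. Atalan, M. Korkmaz, Automorphisms of curve complexes on nonorientable surfaces, Groups Geom. Dyn. 8 (2014), 39--68.

\bibitem{FM} B. Farb, D. Margalit, A Primer on Mapping Class Groups, Princeton University Press, 2012.

\bibitem{Ha} J. Harer, The virtual cohomological dimension of the mapping class group of an orientable surface, Invent. Math. 84 (1986), 157--176.

\bibitem{HT} A. Hatcher, W. Thurston, A presentation for the mapping class group of a closed orientable surface, Topology 19 (1980), 221--237.

\bibitem{H1} J. Hern\'andez Hern\'andez, Exhaustion of the curve graph via rigid expansions, arXiv:1611.08010.

\bibitem{H2} J. Hern\'andez Hern\'andez, Edge-preserving maps of curve graphs, arXiv:1611.08328.

\bibitem{H3} J. Hern\'andez Hern\'andez, Graph morphisms and exhaustion of curve graphs of low-genus surfaces, arXiv:2307.15161.

\bibitem{HH} J. Hern\'andez Hern\'andez, C. E. Hidber, Exhaustion of $\C(N)$ via rigid expansions, arXiv:2603.14736.

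\bibitem{IK} S. Ilbira, M. Korkmaz, Finite rigid sets in curve complexes of non-orientable surfaces, arXiv:1810.07964.

\bibitem{Ir1} E. Irmak, Edge preserving maps of the curve graphs in low genus, arXiv:1803.08806.

\bibitem{Ir2} E. Irmak, Edge preserving maps of the nonseparating curve graphs, curve graphs and rectangle preserving maps of the Hatcher-Thurston graphs, arXiv:1708.05290.

\bibitem{Ir3} E. Irmak, On simplicial maps of the complexes of curves of nonorientable surfaces, Algebr. Geom. Topol. 14 (2014), 1153--1180.

\bibitem{Ir4} E. Irmak, Exhausting curve complexes by finite rigid sets on nonorientable surfaces, arXiv:1906.09913.

\bibitem{Iv} N. V. Ivanov, Automorphisms of complexes of curves and of Teichm\"uller spaces, Internat. Math. Res. Notices (1997), no. 14, 651--666.

\bibitem{K} M. Korkmaz, Automorphisms of complexes of curves on punctured spheres and on punctured tori, Topology Appl. 95 (1999), 85--111.

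\bibitem{L} F. Luo, Automorphisms of the complex of curves, Topology 39 (2000), 283--298.

\bibitem{PP} A. Papadopoulos, R. C. Penner, Hyperbolic metrics, measured foliations and pants decompositions for non-orientable surfaces, Asian J. Math. 20 (2016).

\bibitem{Sc} M. Scharlemann, The complex of curves on nonorientable surfaces, J. London Math. Soc. (2) 25 (1982), 171--184.

\bibitem{Sh} K. J. Shackleton, Combinatorial rigidity in curve complexes and mapping class groups, Pacific J. Math. 230 (2007), 217--232.

\bibitem{SS} M. Stukow, B. Szepietowski, Automorphisms of the pants graph of a nonorientable surface, arXiv:2507.12613.

\end{thebibliography}

\end{document}
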